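\documentclass[10pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ra}{\rightarrow}
\newcommand{\la}{\leftarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\olra}{\mathrel{\ooalign{$\longrightarrow$\cr\hidewidth$\circ$\hidewidth}}}
\newcommand{\lda}{\swarrow}
\newcommand{\rda}{\searrow}
\newcommand{\rhu}{\rightharpoonup}
\newcommand{\dv}{\dashv}
\newcommand{\bv}{\bigvee}
\newcommand{\bw}{\bigwedge}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CT}{\mathcal{T}}
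\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\BY}{\mathbf{Y}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\CPd}{\mathcal{P}^{\dag}}
\newcommand{\PA}{\CP\bbA}
\newcommand{\PB}{\CP\bbB}
\newcommand{\PdA}{\CPd\bbA}
\newcommand{\PdB}{\CPd\bbB}
\newcommand{\uphi}{\phi_{\uparrow}}
\newcommand{\dphi}{\phi^{\downarrow}}
\newcommand{\upsi}{\psi_{\uparrow}}
\newcommand{\dpsi}{\psi^{\downarrow}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\QCat}{\CQ\text{-}\mathbf{Cat}}
\newcommand{\QInfo}{\CQ\text{-}\mathbf{Info}}
\newcommand{\QCls}{\CQ\text{-}\mathbf{Cls}}
\newcommand{\QCCat}{(\CQ\text{-}\mathbf{CCat})_{\mathsf{skel}}}

\begin{document}

\title[Isbell and Kan adjunctions via subbases]{Isbell adjunctions and Kan adjunctions over a quantaloid: functoriality via subbases}
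\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shen and Zhang proved that the Isbell and Kan adjunctions of a distributor enriched over a small quantaloid depend functorially on infomorphisms, and that the free cocompletion factors through each of the resulting functors. A short proof is given here, the same for both constructions. The fixed points of either monad are the meets of an explicit family of presheaves, and an infomorphism acts on that family by substitution.
\end{abstract}

\maketitle

\section{Introduction}

A quantaloid \cite{Ros} is a category whose hom-sets are complete lattices and whose composition distributes over joins. Categories enriched over a small quantaloid $\CQ$ have presheaves, adjunctions and weighted limits, much as ordinary categories do; the basic references are \cite{Stu05,Stu06}.

The subject of this paper is the functoriality of two constructions on such categories. Their classical models are the Isbell adjunction between contravariant and covariant presheaves, and the Kan extensions of presheaves along a functor. Shen and Zhang \cite{SZ} attached versions of both to an arbitrary $\CQ$-distributor. Their main theorem consists of the following four assertions, whose terms are defined in Sections \ref{quantaloid} and \ref{closure}.
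\begin{itemize}
\item[(I)] Every $\CQ$-distributor $\phi:\bbA\olra\bbB$ determines adjunctions
$$\uphi\dv\dphi:\PA\rhu\PdB\quad\text{and}\quad\phi^*\dv\phi_*:\PB\rhu\PA.$$
\item[(II)] The assignments $\phi\mapsto(\bbA,\dphi\uphi)$ and $\phi\mapsto(\bbB,\phi_*\phi^*)$ are functors, the first covariant and the second contravariant, from distributors and infomorphisms to $\CQ$-closure spaces.
\item[(III)] The fixed points of $\dphi\uphi$ and of $\phi_*\phi^*$ form skeletal complete $\CQ$-categories $\CM(\phi)$ and $\CK(\phi)$. Infomorphisms induce left adjoints between them, making $\CM$ a covariant and $\CK$ a contravariant functor.
\item[(IV)] The free cocompletion functor factors as $\CM\circ\BY=\CP=\CK\circ\BY^{\dag}$.
\end{itemize}

In \cite{SZ} an infomorphism is handled as an equation between composites of distributors. For each of the two adjunctions one establishes a commutative square and a lax square of presheaf categories, using identities for graphs and cographs. The passage to fixed points draws on the theory of complete $\CQ$-categories, and each factorization has its own calculation. Later, Shen and Tholen \cite[Section 8]{ST} checked the composition law for $\CM$ by a direct calculation. The functor $\CM$ was extended to Chu connections in \cite[Proposition 3.3.1]{STZ}, and $\CK$ to commutative squares of distributors in \cite[Proposition 5.1]{LS18}.

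The proof below needs no squares, no identities for graphs and cographs, and no theorem on complete $\CQ$-categories. It rests on the observation that $\CM(\phi)$ and $\CK(\phi)$ consist, respectively, of the pointwise meets of the presheaves
$$g\rda\phi(-,b)\qquad\text{and}\qquad f\lda\phi(a,-),$$
where $f$ and $g$ are single arrows of $\CQ$. The equation $\psi(Fa,b')=\phi(a,Gb')$ that defines an infomorphism can be substituted directly into these expressions. As in topology, it then suffices to test continuity on a subbase. Assertion (IV) says that for the two evaluation distributors every presheaf is such a meet, which is immediate. The proof is complete at the end of Section \ref{Kan}. Section \ref{complete} is a supplement, deriving three other theorems of \cite{SZ} from the same propositions.

The ingredients have a history. For ordinary relations, testing a map on attribute extents is standard in formal concept analysis; see the scale measures of \cite{GW} and their comparison with infomorphisms in \cite{KHZ}. Meet-dense families like those above occur in the representation theorems of B\v{e}lohl\'avek \cite{Bel} and of Lai and Shen \cite{LS17}. The latter paper also shows that each $\CK(\phi)$ is $\CM$ of another distributor. The description of continuity by inverse images of closed presheaves is from \cite{SZ} and is developed in \cite{She}. The contribution here is to use these families as subbases, so that one elementary argument yields (II)--(IV) for both constructions.

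\section{Categories enriched over a quantaloid} \label{quantaloid}

This section collects the definitions, in the notation of \cite{SZ}. Throughout, $\CQ$ is a small quantaloid. In any quantaloid the implications are defined by
\begin{equation} \label{res}
g\circ f\leq k\iff g\leq k\lda f\iff f\leq g\rda k.
\end{equation}
Thus $h\rda-$ preserves meets, and
\begin{equation} \label{assoc}
h\rda(g\rda k)=(g\circ h)\rda k,\qquad h\rda(f\lda k)=(h\rda f)\lda k,
\end{equation}
since by (\ref{res}) the two sides of each equation have the same arrows below them.

A \emph{$\CQ$-category} $\bbA$ is a set of objects $a$, each with a type $ta\in\CQ_0$, together with arrows $\bbA(a,a'):ta\lra ta'$ such that $1_{ta}\leq\bbA(a,a)$ and $\bbA(a',a'')\circ\bbA(a,a')\leq\bbA(a,a'')$. It is \emph{skeletal} if the preorder given by $ta=ta'$ and $1_{ta}\leq\bbA(a,a')$ is antisymmetric. A \emph{$\CQ$-functor} $F:\bbA\lra\bbB$ is a type-preserving map with $\bbA(a,a')\leq\bbB(Fa,Fa')$. These form the category $\QCat$.

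An \emph{adjunction} $L\dv R:\bbA\rhu\bbB$ is a pair of type-preserving maps with $\bbB(La,b)=\bbA(a,Rb)$. Such maps are automatically $\CQ$-functors: from $1\leq\bbB(La',La')=\bbA(a',RLa')$ we get $\bbA(a,a')\leq\bbA(a,RLa')=\bbB(La,La')$, and dually for $R$. Adjunctions compose, and between skeletal $\CQ$-categories each adjoint determines the other.

A \emph{$\CQ$-distributor} $\phi:\bbA\olra\bbB$ is a family of arrows $\phi(a,b):ta\lra tb$ satisfying
$$\bbB(b,b')\circ\phi(a,b)\circ\bbA(a',a)\leq\phi(a',b').$$
Distributors form a quantaloid \cite{Stu05}. Its order, joins and meets are pointwise, and
\begin{gather*}
(\psi\circ\phi)(a,c)=\bv_b\psi(b,c)\circ\phi(a,b),\\
(\xi\lda\phi)(b,c)=\bw_a\xi(a,c)\lda\phi(a,b),\qquad(\psi\rda\xi)(a,b)=\bw_c\psi(b,c)\rda\xi(a,c).
\end{gather*}
So (\ref{res}) and (\ref{assoc}) apply to distributors. The symbols $\leq$ and $\bw$ between distributors always have their pointwise meaning.

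Let $*_X$ be the $\CQ$-category with one object, of type $X$, and hom-arrow $1_X$. An arrow $X\lra Y$ of $\CQ$ is then a distributor $*_X\olra*_Y$. The \emph{presheaves} $\mu:\bbA\olra*_X$ and the \emph{copresheaves} $\lam:*_X\olra\bbA$, both of type $X$, form skeletal $\CQ$-categories $\PA$ and $\PdA$, with $\PA(\mu,\nu)=\nu\lda\mu$ and $\PdA(\lam,\lam')=\lam'\rda\lam$. In other words,
\begin{equation} \label{hom}
h\leq\PA(\mu,\nu)\iff h\circ\mu\leq\nu,\qquad h\leq\PdA(\lam,\lam')\iff\lam'\circ h\leq\lam.
\end{equation}
The columns $\phi(-,b)$ of a distributor are presheaves, and its rows $\phi(a,-)$ are copresheaves.

A $\CQ$-category $\bbX$ is \emph{complete} if for every $\CQ$-functor $H:\bbD\lra\bbX$ and every $\lam\in\CPd\bbD$ there is an object $\lim_\lam H$ of type $t\lam$ such that
$$\bbX(x,{\lim}_\lam H)=\bw_d\lam(d)\rda\bbX(x,Hd)\quad\text{for all }x.$$
We write $\QCCat$ for the category of skeletal complete $\CQ$-categories and left adjoints.

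For a $\CQ$-functor $F:\bbA\lra\bbB$ and a presheaf or copresheaf $\nu$ on $\bbB$, let $F^\la\nu=\nu F$ be the \emph{restriction} $a\mapsto\nu(Fa)$. Restriction is a $\CQ$-functor in both cases, because it can only remove terms from the meet defining a hom-arrow. For $\mu\in\PA$, put $(F^\ra\mu)(b)=\bv_a\mu(a)\circ\bbB(b,Fa)$. The \emph{free cocompletion functor} $\CP$ sends $F$ to $F^\ra$.

\begin{prop} \label{image}
$F^\ra\dv F^\la:\PA\rhu\PB$.
\end{prop}

\begin{proof}
The inequality $h\circ F^\ra\mu\leq\nu$ says that $h\circ\mu(a)\circ\bbB(b,Fa)\leq\nu(b)$ for all $a,b$. Taking $b=Fa$ gives $h\circ\mu\leq\nu F$. The converse holds because $\nu(Fa)\circ\bbB(b,Fa)\leq\nu(b)$. Now apply (\ref{hom}).
\end{proof}

\begin{defn} \cite{SZ}
An \emph{infomorphism} $(F,G)$ from $\phi:\bbA\olra\bbB$ to $\psi:\bbA'\olra\bbB'$ consists of $\CQ$-functors $F:\bbA\lra\bbA'$ and $G:\bbB'\lra\bbB$ with
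\begin{equation} \label{info}
\psi(Fa,b')=\phi(a,Gb')\quad\text{for all }a,b'.
\end{equation}
With componentwise composition, infomorphisms form a category $\QInfo$.
\end{defn}

Each $\CQ$-category $\bbA$ has two \emph{evaluation distributors},
$$\eps_\bbA:\bbA\olra\PA,\quad\eps_\bbA(a,\mu)=\mu(a),\qquad\text{and}\qquad\eps^\dag_\bbA:\PdA\olra\bbA,\quad\eps^\dag_\bbA(\lam,a)=\lam(a).$$
In \cite{SZ} they appear as the graph of the Yoneda embedding and the cograph of the co-Yoneda embedding. For $F:\bbA\lra\bbB$, the pairs
$$\BY(F)=(F,F^\la):\eps_\bbA\lra\eps_\bbB\quad\text{and}\quad\BY^\dag(F)=(F^\la,F):\eps^\dag_\bbB\lra\eps^\dag_\bbA$$
satisfy (\ref{info}) by the definition of restriction. This defines the functors $\BY:\QCat\lra\QInfo$ and $\BY^\dag:\QCat\lra(\QInfo)^{\rm op}$.

\section{$\CQ$-closure spaces and subbases} \label{closure}

A \emph{$\CQ$-closure space} $(\bbA,C)$ is a $\CQ$-category with a $\CQ$-functor $C:\PA\lra\PA$ such that $\mu\leq C\mu=CC\mu$ for all $\mu$. The fixed points of $C$ are called \emph{closed}. A $\CQ$-functor $F:(\bbA,C)\lra(\bbA',C')$ is \emph{continuous} if $F^\ra C\mu\leq C'F^\ra\mu$ for all $\mu$. These form the category $\QCls$ of \cite{SZ}.

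\begin{defn}
A \emph{subbase} on $\bbA$ is a set $S$ of presheaves such that $h\rda\beta\in S$ for every $\beta\in S$ and every arrow $h$ of $\CQ$ with codomain $t\beta$. Let $\gen{S}$ be the full subcategory of $\PA$ consisting of all meets of members of $S$ of a common type, including the empty meet of each type. For $\mu\in\PA$, put
$$C_S\mu=\bw\{\beta\in S\mid t\beta=t\mu,\ \mu\leq\beta\}.$$
\end{defn}

\begin{prop} \label{subbase}
If $S$ is a subbase on $\bbA$, then $(\bbA,C_S)$ is a $\CQ$-closure space whose closed presheaves form the skeletal complete $\CQ$-category $\gen{S}$. Moreover,
\begin{equation} \label{reflect}
\PA(C_S\mu,\nu)=\PA(\mu,\nu)\quad\text{for all }\mu\in\PA,\ \nu\in\gen{S}.
\end{equation}
\end{prop}

\begin{proof}
By construction, $C_S\mu$ is the least member of $\gen{S}$ above $\mu$. Hence $C_S$ is idempotent and its fixed points form $\gen{S}$. Since $h\rda-$ preserves meets, $\gen{S}$ is closed under $h\rda-$ as well as under meets. For $\nu\in\gen{S}$ we therefore have
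$$h\circ C_S\mu\leq\nu\iff C_S\mu\leq h\rda\nu\iff\mu\leq h\rda\nu\iff h\circ\mu\leq\nu,$$
which is (\ref{reflect}). So $C_S$ is left adjoint to the inclusion of $\gen{S}$, and in particular it is a $\CQ$-functor.

Given $H:\bbD\lra\gen{S}$ and $\lam\in\CPd\bbD$, the presheaf $\bw_d\lam(d)\rda Hd$ lies in $\gen{S}$. It is $\lim_\lam H$, because
$$\Big(\bw_d\lam(d)\rda Hd\Big)\lda\mu=\bw_d\lam(d)\rda(Hd\lda\mu)$$
by (\ref{assoc}) and the fact that $-\lda\mu$ preserves meets.
\end{proof}

\begin{prop} \label{test}
Let $S$ and $S'$ be subbases on $\bbA$ and $\bbA'$, and let $F:\bbA\lra\bbA'$ be a $\CQ$-functor such that $\beta F\in\gen{S}$ for all $\beta\in S'$. Then:
\begin{itemize}
\item[\rm (1)] $F^\triangleright=C_{S'}F^\ra:\gen{S}\lra\gen{S'}$ is left adjoint to restriction along $F$.
\item[\rm (2)] $F:(\bbA,C_S)\lra(\bbA',C_{S'})$ is continuous.
\item[\rm (3)] On such $\CQ$-functors, $F\mapsto F^\triangleright$ preserves identities and composition.
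\end{itemize}
\end{prop}

\begin{proof}
Meets are pointwise, so $\nu F\in\gen{S}$ for all $\nu\in\gen{S'}$. For such $\nu$ and any $\mu\in\PA$,
\begin{align*}
\PA'(C_{S'}F^\ra\mu,\nu)&=\PA'(F^\ra\mu,\nu)&&\text{(by Equation (\ref{reflect}))}\\
&=\PA(\mu,\nu F).&&\text{(by Proposition \ref{image})}
\end{align*}
This proves (1). With $\nu=C_{S'}F^\ra\mu$ it gives $\mu\leq\nu F$. As $\nu F$ is closed, $C_S\mu\leq\nu F$, that is, $F^\ra C_S\mu\leq\nu$. This proves (2). Finally, $\nu1_\bbA=\nu$ and $\nu(F'F)=(\nu F')F$, so (3) follows from (1) and the uniqueness of left adjoints.
\end{proof}

\section{Isbell adjunctions} \label{Isbell}

For $\phi:\bbA\olra\bbB$, $\mu\in\PA$ and $\lam\in\PdB$, put $\uphi\mu=\phi\lda\mu$ and $\dphi\lam=\lam\rda\phi$.

\begin{prop} \label{Isbell_adj}
$\uphi\dv\dphi:\PA\rhu\PdB$.
\end{prop}

\begin{proof}
Both $h\leq\PdB(\uphi\mu,\lam)$ and $h\leq\PA(\mu,\dphi\lam)$ say that $\lam\circ h\circ\mu\leq\phi$.
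\end{proof}

Consider the following set of presheaves on $\bbA$, which is a subbase by the first equation in (\ref{assoc}):
$$S_\phi=\{g\rda\phi(-,b)\mid b\in\bbB,\ g\text{ an arrow of }\CQ\text{ with codomain }tb\}.$$

\begin{lem} \label{Isbell_subbase}
$\dphi\uphi=C_{S_\phi}$.
\end{lem}

\begin{proof}
For $g:t\mu\lra tb$,
$$\mu\leq g\rda\phi(-,b)\iff g\circ\mu\leq\phi(-,b)\iff g\leq(\uphi\mu)(b).$$
So, for a fixed $b$, the least $g\rda\phi(-,b)$ above $\mu$ is the one with $g=(\uphi\mu)(b)$. The meet of these over all $b$ is $\uphi\mu\rda\phi=\dphi\uphi\mu$.
\end{proof}

By Proposition \ref{subbase}, $\CU(\phi)=(\bbA,\dphi\uphi)$ is a $\CQ$-closure space, and its closed presheaves form the skeletal complete $\CQ$-category $\CM(\phi)=\gen{S_\phi}$.

\begin{thm} \label{Isbell_thm}
For infomorphisms $(F,G):\phi\lra\psi$, the formulas $\CU(F,G)=F$ and $\CM(F,G)=\dpsi\upsi F^\ra$ define functors
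$$\CU:\QInfo\lra\QCls\quad\text{and}\quad\CM:\QInfo\lra\QCCat.$$
Moreover, $\CM\circ\BY=\CP$.
\end{thm}

\begin{proof}
Restriction along $F$ sends $S_\psi$ into $S_\phi$, since by (\ref{info})
$$\big(g\rda\psi(-,b')\big)F=g\rda\psi(F-,b')=g\rda\phi(-,Gb').$$
Proposition \ref{test} now gives both functors.

Every $\mu\in\PA$ equals $1_{t\mu}\rda\eps_\bbA(-,\mu)$. So every presheaf is closed for $\eps_\bbA$, and the closure operator is the identity. Hence $\CM\BY(\bbA)=\PA$ and $\CM\BY(F)=F^\ra$.
\end{proof}

\section{Kan adjunctions} \label{Kan}

For $\phi:\bbA\olra\bbB$, $\lam\in\PB$ and $\mu\in\PA$, put $\phi^*\lam=\lam\circ\phi$ and $\phi_*\mu=\mu\lda\phi$.

\begin{prop} \label{Kan_adj}
$\phi^*\dv\phi_*:\PB\rhu\PA$.
\end{prop}

\begin{proof}
Both $h\leq\PA(\phi^*\lam,\mu)$ and $h\leq\PB(\lam,\phi_*\mu)$ say that $h\circ\lam\circ\phi\leq\mu$.
\end{proof}

Consider the following set of presheaves on $\bbB$, which is a subbase by the second equation in (\ref{assoc}):
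$$S^\phi=\{f\lda\phi(a,-)\mid a\in\bbA,\ f\text{ an arrow of }\CQ\text{ with domain }ta\}.$$

\begin{lem} \label{Kan_subbase}
$\phi_*\phi^*=C_{S^\phi}$.
\end{lem}

\begin{proof}
For $f:ta\lra t\lam$,
$$\lam\leq f\lda\phi(a,-)\iff\lam\circ\phi(a,-)\leq f\iff(\phi^*\lam)(a)\leq f.$$
So, for a fixed $a$, the least $f\lda\phi(a,-)$ above $\lam$ is the one with $f=(\phi^*\lam)(a)$. The meet of these over all $a$ is $\phi^*\lam\lda\phi=\phi_*\phi^*\lam$.
\end{proof}

By Proposition \ref{subbase}, $\CV(\phi)=(\bbB,\phi_*\phi^*)$ is a $\CQ$-closure space, and its closed presheaves form the skeletal complete $\CQ$-category $\CK(\phi)=\gen{S^\phi}$.

\begin{thm} \label{Kan_thm}
For infomorphisms $(F,G):\phi\lra\psi$, the formulas $\CV(F,G)=G$ and $\CK(F,G)=\phi_*\phi^*G^\ra$ define functors
$$\CV:(\QInfo)^{\rm op}\lra\QCls\quad\text{and}\quad\CK:(\QInfo)^{\rm op}\lra\QCCat.$$
Moreover, $\CK\circ\BY^\dag=\CP$.
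\end{thm}

\begin{proof}
Restriction along $G$ sends $S^\phi$ into $S^\psi$, since by (\ref{info})
$$\big(f\lda\phi(a,-)\big)G=f\lda\phi(a,G-)=f\lda\psi(Fa,-).$$
Proposition \ref{test} now gives both functors.

Every $\mu\in\PA$ equals $\mu\lda\bbA=\bw_a\mu(a)\lda\bbA(a,-)$, because $\bbA:\bbA\olra\bbA$ is the identity distributor. Each $\bbA(a,-)$ is a row of $\eps^\dag_\bbA$. So every presheaf is closed for $\eps^\dag_\bbA$, and the closure operator is the identity. Hence $\CK\BY^\dag(\bbA)=\PA$ and $\CK\BY^\dag(F)=F^\ra$.
\end{proof}

Propositions \ref{Isbell_adj} and \ref{Kan_adj} are assertion (I), and Theorems \ref{Isbell_thm} and \ref{Kan_thm} give (II)--(IV). The main theorem is proved.

\begin{rem}
The classical constructions are special cases, as noted in \cite{SZ}. For $\phi=\bbA$, Proposition \ref{Isbell_adj} is the usual Isbell adjunction. For $F:\bbA\lra\bbB$, put $F_\natural(a,b)=\bbB(Fa,b)$ and $F^\natural(b,a)=\bbB(b,Fa)$. Then $(F^\natural)^*=F^\ra$ and $(F_\natural)^*=F^\la$, so Propositions \ref{image} and \ref{Kan_adj} give the two Kan extensions:
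$$(F^\natural)^*\dv(F^\natural)_*=F^\la=(F_\natural)^*\dv(F_\natural)_*.$$
If $F$ is fully faithful, then each $\bbA(a,-)=F^\natural(Fa,-)$ is a row of $F^\natural$, and the last proof also shows that $\CK(F^\natural)=\PA$.
\end{rem}

\section{Complete $\CQ$-categories} \label{complete}

Nothing in this section is needed for the main theorem. It recovers two further adjunctions and the representation theorem of \cite{SZ}; more general representation theorems are in \cite{LS17}.

\begin{lem} \label{all}
The closed presheaves of any $\CQ$-closure space $(\bbA,C)$ form a subbase $S$ with $C=C_S$. A $\CQ$-functor $F:(\bbA,C)\lra(\bbA',C')$ is continuous if and only if $\nu F$ is closed for all closed $\nu$.
\end{lem}

\begin{proof}
For closed $\nu$ we have $h\leq\PA(h\rda\nu,\nu)\leq\PA(C(h\rda\nu),\nu)$, whence $C(h\rda\nu)\leq h\rda\nu$. So $S$ is a subbase, and $C=C_S$ because $C\mu$ is the least closed presheaf above $\mu$. If $F$ is continuous and $\nu$ is closed, then $F^\ra C(\nu F)\leq C'F^\ra(\nu F)\leq\nu$, so $C(\nu F)\leq\nu F$. The converse is Proposition \ref{test}.
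\end{proof}

Thus Proposition \ref{test} defines a functor $\CT:\QCls\lra\QCCat$, sending $(\bbA,C)$ to $C(\PA)$ and $F$ to $F^\triangleright$. By construction, $\CM=\CT\circ\CU$ and $\CK=\CT\circ\CV$.

\begin{thm}
$\CU$ has a left adjoint right inverse, which sends $(\bbA,C)$ to the distributor $\zeta_C:\bbA\olra C(\PA)$, $\zeta_C(a,\nu)=\nu(a)$.
\end{thm}

\begin{proof}
The columns of $\zeta_C$ are the closed presheaves, so $\CU(\zeta_C)=(\bbA,C)$ by Lemmas \ref{Isbell_subbase} and \ref{all}. An infomorphism $(F,G):\zeta_C\lra\psi$ must have $Gb'=\psi(F-,b')$. This formula always defines a $\CQ$-functor into $\PA$. By Proposition \ref{test} and Lemma \ref{all}, its values are closed exactly when $F:(\bbA,C)\lra\CU(\psi)$ is continuous. So $\CU$ maps $\QInfo(\zeta_C,\psi)$ bijectively onto $\QCls((\bbA,C),\CU(\psi))$.
\end{proof}

For a $\CQ$-functor $F:\bbA\lra\bbX$, define $N_F:\bbX\lra\PA$ by $N_Fx=\bbX(F-,x)$. We now use the theorem of \cite{Stu05} that a complete $\CQ$-category $\bbX$ is cocomplete, which means that every $N_F$ has a left adjoint $\mu\mapsto\colim_\mu F$. Taking $F=1_\bbX$ gives a $\CQ$-closure space $\CD(\bbX)$ on $\bbX$ whose closed presheaves are the $\bbX(-,x)$. These restrict along a left adjoint to presheaves of the same form, so $\CD:\QCCat\lra\QCls$ is a functor.

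For a $\CQ$-closure space $(\bbA,C)$, define $\eta:\bbA\lra C(\PA)$ by $\eta a=C(\bbA(-,a))$. For closed $\nu$, Equation (\ref{reflect}) gives
\begin{equation} \label{eta}
(N_\eta\nu)(a)=\PA(\bbA(-,a),\nu)=(\nu\lda\bbA)(a)=\nu(a).
\end{equation}

\begin{thm}
$\CT$ is left adjoint to $\CD$, and the counit is invertible.
\end{thm}

\begin{proof}
By Lemma \ref{all}, $F:(\bbA,C)\lra\CD(\bbX)$ is continuous exactly when $N_F$ has closed values. If $L\dv R:C(\PA)\rhu\bbX$, then $N_{L\eta}=N_\eta R=R$ by (\ref{eta}). So $L\eta$ is continuous and determines $L$. Conversely, if $F$ is continuous, then $N_F:\bbX\lra C(\PA)$ has a left adjoint $L$, and $N_{L\eta}=N_F$ forces $L\eta=F$.

The bijection $L\mapsto L\eta$ is clearly natural in $\bbX$. It is natural in $(\bbA,C)$ because $H^\triangleright\eta=\eta'H$ for continuous $H:(\bbA,C)\lra(\bbA',C')$: applying $N$ to either side gives restriction along $H$. The counit at $\bbX$ is inverse to the isomorphism $\eta:\bbX\lra\CT\CD(\bbX)$, $x\mapsto\bbX(-,x)$.
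\end{proof}

A $\CQ$-functor $F$ is \emph{$\sup$-dense} if every object of its codomain is some $\colim_\mu F$, and \emph{$\inf$-dense} if every object is some $\lim_\lam F$.

\begin{thm}
Let $\phi:\bbA\olra\bbB$. A skeletal complete $\CQ$-category $\bbX$ is isomorphic to $\CM(\phi)$ if and only if $\phi=\bbX(F-,G-)$ for some $\sup$-dense $F:\bbA\lra\bbX$ and $\inf$-dense $G:\bbB\lra\bbX$.
\end{thm}

\begin{proof}
\textbf{Necessity.} For $\bbX=\CM(\phi)$, take $F=\eta$ and $Gb=\phi(-,b)$. By (\ref{eta}), $\phi=\bbX(F-,G-)$ and $\colim_\mu F=\dphi\uphi\mu$. The formula for limits in Proposition \ref{subbase} gives $\lim_\lam G=\dphi\lam$. Every closed presheaf has both forms.

\textbf{Sufficiency.} By the definition of limits, $N_F(\lim_\lam G)=\lam\rda\phi$. Since $G$ is $\inf$-dense, the image of $N_F$ is $\dphi(\PdB)=\CM(\phi)$. Since $F$ is $\sup$-dense, the left adjoint $L$ of $N_F$ is surjective, so $LN_FL=L$ gives $LN_F=1_\bbX$. Hence $N_F$ is an isomorphism onto its image.
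\end{proof}

\section{Concluding remarks and questions}

The Isbell monad is generated by the columns of a distributor and the Kan monad by its rows. An infomorphism matches columns in one direction and rows in the other, which accounts for the opposite variances of $\CM$ and $\CK$. In each case its defining equation is used exactly once.

The argument depends on the local order in $\CQ$, which makes a closure the least closed presheaf above a given one. It therefore does not settle the question in \cite{SZ} about distributors between ordinary small categories, where the monads need not be idempotent. In that setting one can still close the columns of a distributor under limits, and restriction along an infomorphism preserves this closure, again by substitution. For which distributors does this limit closure coincide with the category of fixed points of the Isbell adjunction?

\end{document}
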